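\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\E{\mathbb E}
\newcommand\ii{\mathrm i}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\ch{\operatorname{ch}}
\newcommand\diag{\operatorname{diag}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Pattern Covers and Positivity:\\ Almost Every Pattern Gives a Moment Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

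\begin{document}
\maketitle

\begin{abstract}
Given a consecutive pattern $\pi$ of length $K$, count the permutations
covered by $j$ occurrences of $\pi$, each sharing one entry with the next.
Blitvi\'c, Kammoun and Steingr\'imsson conjecture that these counts always
form a moment sequence, and have proved this for a proportion $O(1/K)$ of
the patterns. We prove it for all but a proportion $O(1/K^2)$: there is an
absolute constant $s_0$ such that the counts are the moments of a
probability measure on $[0,\infty)$ whenever $|\pi_K-\pi_1|<K-s_0$. The
proof rests on a local-to-global criterion for positivity of Hankel
matrices, and needs no closed formula for the counts.

We also settle the one sequence that was left open among patterns of length
at most five, that of $13524$ with overlap two, by means of a random motion
on the three-dimensional sphere.
\end{abstract}

\tableofcontents

\section{Introduction}

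An occurrence of a \emph{consecutive pattern} $\pi=\pi_1\ldots\pi_K$ in a
permutation is a block of $K$ adjacent entries ordered as in $\pi$.
Blitvi\'c, Kammoun and Steingr\'imsson \cite{BKS0,BKS1} study the number
$N_\pi^m(j)$ of permutations covered by $j$ occurrences of $\pi$, each
sharing $m$ entries with the next. They call such permutations
\emph{pattern packings}. The basic case is $m=1$, the only overlap that
every pattern admits. About $36\%$ of long patterns admit no other
\cite{Bona}. For these the $N_\pi^1(j)$ are the cluster numbers, which
determine the distribution of the number of occurrences of $\pi$ in a random
permutation \cite{DE,EN}.

A number of sequences in the theory of permutation patterns are known or
believed to be moments of probability measures \cite{BEGM,Rains}, and it was
conjectured in \cite{BKS0} that this holds for every packing sequence. In
that generality the conjecture fails \cite{BKS2}, and it was replaced in
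\cite{BKS2} by two refined conjectures. The first asserts positivity for
\emph{all} patterns when $m=1$. It is proved there when $|\pi_K-\pi_1|\le2$,
and when one of $\pi_1,\pi_K$ equals $1$ or $K$, in which case there is a
product formula. These cases make up a proportion $O(1/K)$ of the patterns
of length~$K$.

Our main result, Theorem~\ref{thm-main}, proves the overlap-one conjecture
whenever
$$
|\pi_K-\pi_1|<K-s_0,
$$
where $s_0$ is an absolute constant. What remains is a proportion $O(1/K^2)$
of the patterns, giving a bounded number of sequences for each $K$. We have
not computed $s_0$, and our method does not reach these remaining cases.

We do not construct the measure, but show directly that the Hankel matrices
of the sequence $N=N_\pi^1$ are positive definite. Such positivity is
automatic for a sequence whose ratios $N(j)N(j+2)/N(j+1)^2$ are all large
enough \cite{KV}. Here, with $s=K-1-|\pi_K-\pi_1|$, the sequence grows like
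$j!^s$ up to exponential factors \cite{DE,LS}, so the ratios cannot stay
large. We use instead the fact that the Hankel matrix of $(\alpha j)!$,
normalized to have unit diagonal, is concentrated near that diagonal when
$\alpha$ is large. It follows that $(\alpha j)!\,M(j)$ is a moment sequence
as soon as $M$ is log-convex and its Hankel matrices are positive
semidefinite on \emph{windows} of length about $j/\alpha$ around each $j$.
This criterion has nothing to do with patterns and may be useful elsewhere.

We apply it with $\alpha$ proportional to $s$. For small $j$ the windows are
trivial, and what is needed is a correlation inequality between the two ends
of a packing. For large $j$ we fix the shape of the two halves of a packing
and insert a few occurrences between them. After a change of variables that
Lee and Sah \cite{LS} used to find the growth rate of $N(j)$, the effect of
this insertion can be estimated uniformly in the pattern and in the shapes.

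It is also shown in \cite{BKS2} that all but one of the sequences arising
from patterns of length at most five are moment sequences. The exception,
left open there, is $1,6,81,1806,57447,\ldots$, which belongs to $13524$
with overlap two. Theorem~\ref{thm-five} settles it, by a different method.

Section~\ref{sec-defs} fixes the notation, and Section~\ref{sec-hankel}
contains the results on Hankel matrices. Overlap one is treated in
Section~\ref{sec-one} and the pattern $13524$ in Section~\ref{sec-five}. We
close in Section~\ref{sec-open} with the questions that remain.

\section{Definitions and notation}\label{sec-defs}

\subsection{Packings}

\begin{definition}[\cite{BKS1}]
Let $\pi$ be a pattern of length $K$ and let $1\le m<K$. For $j\ge1$,
$N_\pi^m(j)$ is the number of permutations of length $m+j(K-m)$ having an
occurrence of $\pi$ starting at position $1+t(K-m)$ for each $0\le t<j$.
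Further occurrences are allowed. We set $N_\pi^m(0)=1$.
\end{definition}

Reversal and complementation of $\pi$ preserve these numbers. For $m=1$ we
may therefore assume that $\pi_1<\pi_K$ and that the parameters
$$
a=\pi_1-1,\qquad r=\pi_K-\pi_1,\qquad c=K-\pi_K
$$
satisfy $a\ge c$. We write $s=a+c$, $d=r+s=K-1$ and $N=N_\pi^1$. The
following formula is essentially that of \cite[Section~3]{LS}.

\begin{lemma}\label{lem-integral}
For $j\ge0$ we have $N(j)=(dj+1)!\,\bigl(a!\,(r-1)!\,c!\bigr)^{-j}I_j$, where
$$
I_j=\int_{0<x_0<\cdots<x_j<1}\ \prod_{t=1}^j
x_{t-1}^a(x_t-x_{t-1})^{r-1}(1-x_t)^c\ dx_0\cdots dx_j.
$$
\end{lemma}
\begin{proof}
The quotient $N(j)/(dj+1)!$ is the probability that $dj+1$ independent
uniform variables are ordered as a packing. Condition on the values $x_t$ in
positions $1+td$. The $t$th occurrence requires $a$ specified variables to
lie below $x_{t-1}$, $r-1$ to lie between $x_{t-1}$ and $x_t$, and $c$ to
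lie above $x_t$, each group in a specified order.
\end{proof}

\begin{example}
For $\pi=2413$ we have $a=r=c=1$ and $I_2=\frac14\int_0^1x^3(1-x)^3dx$, so
$N(2)=7!\,I_2=9$.
\end{example}

\subsection{Moment sequences}

A sequence $(M(j))_{j\ge0}$ is a \emph{Stieltjes moment sequence}, or just
\emph{Stieltjes}, if $M(j)=\int x^j\,d\mu(x)$ for a positive measure $\mu$
on $[0,\infty)$. By Stieltjes' theorem \cite{Widder}, this holds if and only
if both Hankel matrices $(M(i+k))$ and $(M(i+k+1))$ are positive
semidefinite. Shifts, termwise products, and convergent positive sums and
integrals of Stieltjes sequences are Stieltjes. Write
$(\theta)_j=\theta(\theta+1)\cdots(\theta+j-1)$. For $0<\theta\le\theta'$,
the gamma and beta laws show that $(\theta)_j$ and $(\theta)_j/(\theta')_j$
are Stieltjes.

We write $X\succeq Y$ if $X-Y$ is positive semidefinite. By Schur's theorem,
the entrywise product $X\circ Y$ of positive semidefinite matrices is
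positive semidefinite.

\begin{lemma}\label{lem-quotient}
If $\alpha$ is an integer with $1\le\alpha\le s/3$, then
$S(j)=\dfrac{(dj+1)!}{(rj+1)!\,(\alpha j)!^2}$ is Stieltjes.
\end{lemma}
\begin{proof}
Up to a geometric factor, $S(j)$ equals
$$
\prod_{k=2}^{d+1}(k/d)_j\Big/\Bigl(\,\prod_{k=2}^{r+1}(k/r)_j\prod_{k=1}^{\alpha}(k/\alpha)_j^2\Bigr).
$$
It suffices to match each parameter in the denominator with a different
parameter, no larger than it, in the numerator. This is possible if for each
$\theta>0$ the numerator has at least as many parameters in $(0,\theta]$ as
the denominator. For $\theta\ge(d+1)/d$ this holds because $d\ge r+2\alpha$.
For smaller $\theta$ it follows from
$$
(\lfloor d\theta\rfloor-1)^+\ge(\lfloor r\theta\rfloor-1)^++2\lfloor\alpha\theta\rfloor,
$$
which holds because
$\lfloor d\theta\rfloor\ge\lfloor r\theta\rfloor+3\lfloor\alpha\theta\rfloor$.
\end{proof}

\section{Local and global positivity of Hankel matrices}\label{sec-hankel}

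In this section $\alpha\ge32$ is an integer and $\gamma>0$. On complex
polynomials $P(x)=\sum_iP_ix^i$ we use the inner product with norm
$$
\|P\|^2=\int_0^\infty|P(t^\alpha)|^2t^{\gamma-1}e^{-t}\,dt
=\sum_{i,k}P_i\overline{P_k}\,\Gamma(\alpha(i+k)+\gamma).
$$

\subsection{A local-to-global criterion}

\begin{theorem}\label{thm-local}
Let $L_j=\lfloor32(j+1)/\alpha\rfloor$. Let $M$ be a positive log-convex
sequence such that, for each $j\ge0$, the matrix
$\bigl(M(j+i+k)\bigr)_{0\le i,k\le L_j}$ is positive semidefinite. Then
$(\alpha j)!\,M(j)$ is Stieltjes.
\end{theorem}

Before the proof we need a lower bound for $\|P\|$. Berg, Chen and Ismail
\cite{BCI} showed that the Hankel matrices of an indeterminate moment
problem are bounded below. The following is an explicit bound of this kind.

\begin{lemma}\label{lem-lower}
For every polynomial $P$,
$$
\|P\|^2\ge\sum_i|P_i|^2\,\Gamma(2\alpha i+\gamma)\,e^{-6(2\alpha i+\gamma)/\alpha^2}.
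$$
\end{lemma}
\begin{proof}
For $0\le\varphi\le2\pi$ put
\begin{equation}\label{eq-J}
J(\varphi)=\int_0^\infty|P(e^{\ii\varphi}t^\alpha)|^2\,t^{\gamma-1}
\exp\Bigl(-t\,\frac{\cos((\varphi-\pi)/\alpha)}{\cos(\pi/\alpha)}\Bigr)dt.
\end{equation}
This is the integral of $|\Phi|^2$ along the line
$\Im z=(\varphi-\pi)/\alpha$, where
$$
\Phi(z)=P(-e^{\alpha z})\exp\Bigl(\frac{\gamma z}2-\frac{e^z}{2\cos(\pi/\alpha)}\Bigr).
$$
The entire function $\Phi$ decays exponentially at both ends of the strip
$|\Im z|\le\pi/\alpha$. Moving the line by $\ii\theta$ therefore multiplies
the Fourier transform of $\Phi$ by $e^{-\xi\theta}$, and Plancherel's
theorem shows that $J$ is convex. Since $J(0)=J(2\pi)=\|P\|^2$, we get
$J(\varphi)\le\|P\|^2$. Now replace $\cos((\varphi-\pi)/\alpha)$ by $1$ in
\eqref{eq-J} and average over $\varphi$. This gives
$$
\|P\|^2\ge\sum_i|P_i|^2\,\Gamma(2\alpha i+\gamma)\cos(\pi/\alpha)^{2\alpha i+\gamma},
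$$
and $\cos(\pi/\alpha)\ge e^{-6/\alpha^2}$.
\end{proof}

We also use the completion theorem of Grone, Johnson, S\'a and Wolkowicz
\cite{GJSW}. Suppose that a symmetric matrix is specified on the diagonal
and on the edges of a chordal graph, and that the submatrix indexed by each
clique is positive semidefinite. Then the other entries can be chosen to
make the whole matrix positive semidefinite.

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Fix $\epsilon\in\{0,1\}$ and a finite initial range of indices. Let $X$ and
$Y$ be the matrices $\bigl((\alpha(i+k+\epsilon))!\bigr)$ and
$\bigl(M(i+k+\epsilon)\bigr)$, rescaled symmetrically to have unit diagonal.
We must show that $X\circ Y\succeq0$. Lemma~\ref{lem-lower}, with
$\gamma=\alpha\epsilon+1$, gives
$$
X\succeq\diag(\lambda_i),\qquad\text{where }\lambda_i=e^{-12(i+1)/\alpha}.
$$

Join $i<k$ by an edge if $k\le i+L_{2i+\epsilon}$. The right-hand side
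increases with $i$, so the later neighbors of each vertex form a clique, and
the graph is chordal. Each clique lies in a window
$\{i,\ldots,i+L_{2i+\epsilon}\}$, on which $Y$ is positive semidefinite by
hypothesis. Hence some $Y'\succeq0$ agrees with $Y$ on the diagonal and on
the edges. By Schur's theorem $X\circ Y'\succeq\diag(\lambda_i)$. The
entries of $Y'$ have modulus at most $1$, and so do those of $Y$, by
log-convexity.

Suppose that $i<k$ are not joined, and let $n=k-i$. Then
$n>32(i+1)/\alpha$, so $k+1\le\alpha n/32+n\le\alpha n/16$. Since
$(\log\Gamma)''(x)\ge1/x$, we obtain
$$
X_{ik}\le\exp\Bigl(-\frac{\alpha n^2}{4(k+1)}\Bigr)\le e^{-4n},
\qquad\text{while}\qquad\lambda_i\ge\lambda_k\ge e^{-3n/4}.
$$
So the $(i,k)$ entry of $X\circ(Y-Y')$ has modulus at most
$2e^{-3n}\sqrt{\lambda_i\lambda_k}$. As $4\sum_{n\ge1}e^{-3n}<\frac14$, it
follows that $X\circ Y\succeq\frac34\diag(\lambda_i)$.
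\end{proof}

\subsection{Positivity on a window}

To check the hypothesis of Theorem~\ref{thm-local} we will compare $M$, on
each window, with a second factorial. This requires an inequality of
Bernstein type for the operator $\cD=x\,d/dx$.

\begin{lemma}\label{lem-bernstein}
Let $L\ge1$ and $\gamma\le\alpha^2L$. If $\deg P\le L$ and $\|P\|=1$, then
\begin{equation}\label{eq-coeffs}
\Bigl(\sum_i|P_i|\,\Gamma(2\alpha i+\gamma)^{1/2}\Bigr)^2\le e^{10L}
\end{equation}
and $\|\cD P\|\le24L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-lower} and the Cauchy--Schwarz inequality, the left-hand
side of \eqref{eq-coeffs} is at most $(L+1)e^{9L}\le e^{10L}$.

Let $T$ be a random variable with density
$|P(t^\alpha)|^2t^{\gamma-1}e^{-t}$. Rescaling $t$, and using
\eqref{eq-coeffs} and $(1\mp1/\alpha)^{-\alpha}\le4$, we find
$$
\E e^{\pm T/\alpha}=(1\mp1/\alpha)^{-\gamma}\,
\bigl\|P\bigl((1\mp1/\alpha)^{-\alpha}x\bigr)\bigr\|^2
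\le e^{\pm\gamma/\alpha+\gamma/\alpha^2}\,16^Le^{10L}.
$$
By Jensen's inequality, $|\E T-\gamma|\le14\alpha L$. Integration by parts
gives $2\Re\langle\cD P,P\rangle=(\E T-\gamma)/\alpha$, so
$|\Re\langle\cD P,P\rangle|\le7L$. The function \eqref{eq-J} satisfies
$J'(0)\le0\le J'(2\pi)$, which says that
$$
2\,|\Im\langle\cD P,P\rangle|\le\frac{\tan(\pi/\alpha)}{\alpha}\,\E T
\le\frac4{\alpha^2}(\gamma+14\alpha L)\le18L.
$$
Thus $\cD$, acting on polynomials of degree at most $L$, has numerical
radius at most $12L$. Its norm is at most twice that.
\end{proof}

\begin{proposition}\label{prop-perturb}
Let $L\ge1$ and $\gamma\le\alpha^2L$. Let $\cE$ be analytic on the disc
$|z|\le100L$, with $|\cE|\le\frac14$ there. If the real numbers $R(l)$
satisfy $|R(l)-1-\cE(l)|\le e^{-11L}$ for $0\le l\le2L$, then the matrix
$\bigl(\Gamma(\alpha(i+k)+\gamma)R(i+k)\bigr)_{0\le i,k\le L}$ is positive
semidefinite.
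\end{proposition}
\begin{proof}
Evaluate the Hermitian form at the coefficients of a polynomial $P$ of
degree at most $L$ and norm $1$. The constant $1$ contributes $1$. By
Lemma~\ref{lem-bernstein},
$$
\Bigl|\sum_{i,k}P_i\overline{P_k}\,\Gamma(\alpha(i+k)+\gamma)(i+k)^n\Bigr|
=\Bigl|\sum_{t=0}^n\binom nt\langle\cD^tP,\cD^{n-t}P\rangle\Bigr|\le(48L)^n.
$$
By Cauchy's estimates, the contribution of $\cE$ therefore has modulus at
most $\frac14\sum_{n\ge0}(0.48)^n<\frac12$. By \eqref{eq-coeffs}, that of
$R-1-\cE$ has modulus at most $e^{-L}<\frac12$.
\end{proof}

\section{Positivity for overlap one}\label{sec-one}

\begin{theorem}\label{thm-main}
There is an absolute constant $s_0$ with the following property. If $\pi$ is
a pattern of length $K$ with $|\pi_K-\pi_1|<K-s_0$, then
$(N_\pi^1(j))_{j\ge0}$ is the moment sequence of a probability measure on
$[0,\infty)$.
\end{theorem}

We take $s_0$ to be an integer, so that the hypothesis reads $s\ge s_0$.

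\begin{corollary}
The proportion of patterns of length $K$ for which $N_\pi^1$ is not
Stieltjes is at most $s_0(s_0+1)/(K(K-1))$.
\end{corollary}
\begin{proof}
Each value of $s$ arises from at most $2(s+1)$ of the $K(K-1)$ equally
frequent pairs $(\pi_1,\pi_K)$.
\end{proof}

The proof of the theorem occupies the rest of this section. Throughout, $C$
and the constants implied by $O(\cdot)$ are absolute, and $C$ may change
from line to line.

\subsection{Log-convexity}

Our first estimate holds for every pattern.

\begin{proposition}\label{prop-convex}
For all $j\ge0$,
$$
\frac{N(j)N(j+2)}{N(j+1)^2}\ge\frac12\Bigl(1+\frac1{j+2}\Bigr)^a.
$$
\end{proposition}

Fix $j$, and let $\mu$ be the probability measure whose density is
proportional to the integrand of $I_j$. A \emph{tilt} of $\mu$ is obtained
by multiplying this density by nonnegative powers of $x_0$, $1-x_0$, $x_j$
and $1-x_j$, and normalizing. Put $\tau_t=\log(x_t/(1-x_t))$. The next lemma
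is a variant of Efron's monotonicity theorem \cite{Efron}.

\begin{lemma}\label{lem-coupling}
Under any tilt, the conditional laws given two values $\tau_0<\tau_0'$ of
the first coordinate can be coupled so that
$$
\tau_0'-\tau_0\ge\tau_1'-\tau_1\ge\cdots\ge\tau_j'-\tau_j\ge0.
$$
In particular, a nondecreasing function of $x_0$ and a nondecreasing
function of $x_j$ have nonnegative covariance.
\end{lemma}
\begin{proof}
We have $x'-x=2\sinh\bigl((\tau'-\tau)/2\bigr)\sqrt{x(1-x)x'(1-x')}$ and
$dx=x(1-x)\,d\tau$, and both $x$ and $1-x$ are log-concave in $\tau$. In the
coordinates $\tau_t$, the density is thus a product of log-concave functions
of the individual $\tau_t$ and of the factors $\kappa(\tau_t-\tau_{t-1})$,
where $\kappa(u)=\sinh^{r-1}(u/2)\mathbf 1_{u>0}$ is log-concave. So the
$\tau_t$ form a Markov chain, with transition densities proportional to
$\kappa(\tau_t-\tau_{t-1})H_t(\tau_t)$. Each $H_t$ is log-concave, because
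marginals of log-concave functions are log-concave \cite{Prekopa}.

Log-concavity of $\kappa$ makes the law of $\tau_t$ increase with
$\tau_{t-1}$ in the likelihood ratio order. Log-concavity of $H_t$ makes the
law of $\tau_t-\tau_{t-1}$ decrease. Coupling each step by its quantiles
gives the stated inequalities. The last assertion follows by conditioning on
$x_0$ and applying Chebyshev's integral inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-convex}]
Let $p=a+r$ and $q=r+c$, and put
$$
F(x)=x^a(1-x)^q,\qquad\tilde F(x)=x^p(1-x)^c.
$$
Adding a point above $x_j$ and integrating it out multiplies the integrand
of $I_j$ by a constant times $F(x_j)$. A point below $x_0$ similarly gives
$\tilde F(x_0)$. Hence
\begin{equation}\label{eq-ratio}
\frac{I_jI_{j+2}}{I_{j+1}^2}
=\frac{\E_\mu[F(x_j)\tilde F(x_0)]}{\E_\mu F(x_j)\;\E_\mu\tilde F(x_0)}.
\end{equation}
We treat the two factors of $\tilde F$ in turn. Let $\nu$ be the tilt of
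$\mu$ by $x_0^p$ and $\nu'$ the tilt by $\tilde F(x_0)$, so that
\eqref{eq-ratio} equals $\E_{\nu'}F(x_j)/\E_\mu F(x_j)$.

Let $Y$ be an independent beta variable with parameters $(pj+2,q)$. We first
show that
\begin{equation}\label{eq-step1}
\E_\nu F(x_j)\ge\E[Y^p]\;\E_\mu F(x_j).
\end{equation}
The density of $\mu$ is $\prod_{t\ge1}(1-x_t)^c$ times a function $H$ that
is homogeneous of degree $(p-1)j$. If $x$ has law $\mu$, then the dilated
vector $Yx$ has density proportional to
$$
H(x)\int_{x_j}^1(1-y)^{q-1}\prod_{t=1}^j(1-x_t/y)^c\,dy.
$$
Let $\mu'$ be the tilt of $\mu$ by $(1-x_j)^q$. Substituting
$y=1-u(1-x_j)$, we see that the density of $Yx$ with respect to $\mu'$ is
proportional to
$$
\int_0^1u^{q-1}\prod_{t=1}^j
\Bigl(1-\frac{u\,e^{\tau_t-\tau_j}}{1+(1-u)e^{-\tau_j}}\Bigr)^c\,du.
$$
In the coupling of Lemma~\ref{lem-coupling}, both $\tau_t-\tau_j$ and
$\tau_j$ increase with $\tau_0$. The conditional expectation of this density
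given $x_0$ is therefore nonincreasing, and so
$$
\E[Y^p]\;\E_\mu x_0^p\le\E_{\mu'}x_0^p
\le\frac{\E_{\mu'}[x_j^ax_0^p]}{\E_{\mu'}x_j^a}
=\frac{\E_\mu[F(x_j)x_0^p]}{\E_\mu F(x_j)},
$$
where the second inequality is again Lemma~\ref{lem-coupling}. This is
\eqref{eq-step1}.

Next we show that
\begin{equation}\label{eq-step2}
\E_{\nu'}F(x_j)\ge\tfrac12\,\E_\nu F(x_j).
\end{equation}
The function $F$ is log-concave, with maximum at $x^*=a/d$. Its majorant
$\bar F(x)=F(\max(x,x^*))$ is nonincreasing, as is $(1-x_0)^c$, so
$\E_\nu F\le\E_\nu\bar F\le\E_{\nu'}\bar F$ by Lemma~\ref{lem-coupling}.
Since $F=\bar F$ on $[x^*,1]$, it remains to prove, when $a>0$, that
$\E_{\nu'}[F(x_j)\mid x_j<x^*]\ge\frac12F(x^*)$.

Writing $x_t=x\sigma_t$ with $\sigma_j=1$, we see that the density of $x_j$
under $\nu'$ is a positive mixture of the functions
$x^{p(j+1)}\prod_{t=0}^j(1-x\sigma_t)^c$. It is therefore $\tilde F^{j+1}$
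times a nondecreasing function. On $(0,x^*)$ each of $F$, $\tilde F$ and
$\tilde F/F$ increases, so there the density is $F$ times a nondecreasing
function, and the conditional expectation is at least
$\int_0^{x^*}F^2\big/\int_0^{x^*}F$. By log-concavity,
$$
\int_0^{x^*}F^2\ge\frac12\int_0^{x^*}F\Bigl(\frac{x+x^*}2\Bigr)^2dx
\ge\frac12F(x^*)\int_0^{x^*}F,
$$
which proves \eqref{eq-step2}.

Thus \eqref{eq-ratio} is at least
$\frac12\E[Y^p]=\frac12(pj+2)_q/(pj+p+2)_q$, and Lemma~\ref{lem-integral}
gives
$$
\frac{N(j)N(j+2)}{N(j+1)^2}\ge\frac12\,
\prod_{k=0}^{d-1}\Bigl(1+\frac d{dj+2+k}\Bigr)
\prod_{k=0}^{q-1}\Bigl(1+\frac p{pj+2+k}\Bigr)^{-1}.
$$
As $d\ge p$, the two factors with the same $k<q$ have product at least $1$.
Each of the other $d-q=a$ factors is at least $1+1/(j+2)$.
\end{proof}

\subsection{A change of variables}

As in \cite{LS}, let
$$
g(x)=\frac1\ell\int_0^xu^{a/r}(1-u)^{c/r}\,du,\qquad f=g^{-1},
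$$
where $\ell$ is chosen so that $g(1)=1$. Define
$$
\cG(v,v')=\biggl(\frac{f(v')-f(v)}{(v'-v)\sqrt{f'(v)f'(v')}}\biggr)^{r-1},\qquad
b=\frac{(f')^{(1-r)/2}}{(1-f)^c},\qquad\tilde b=\frac{(f')^{(1-r)/2}}{f^a},
$$
with $\cG(v,v)=1$. Under $x=f(v)$ we have
$x^a(1-x)^c\,dx=\ell^rf'(v)^{1-r}dv$, and therefore
\begin{equation}\label{eq-liouville}
I_j=\ell^{r(j+1)}\frac{(r-1)!^j}{(rj+1)!}\;
\E\Bigl[b(v_0)\prod_{t=1}^j\cG(v_{t-1},v_t)\;\tilde b(v_j)\Bigr],
\end{equation}
where the gaps $v_0,v_1-v_0,\ldots,1-v_j$ have the Dirichlet law with
parameters $(1,r,\ldots,r,1)$. Our estimates will be in terms of
$$
\Lambda=\min(s,\sqrt{rs}\,)\ge\sqrt s.
$$
They do not use $a\ge c$, so they apply equally after the reflection
$v\mapsto1-v$, which exchanges $a$ with $c$ and $b$ with $\tilde b$.

Call a function on $(0,1)$ a \emph{positive series} if it is a convergent
power series in $v^{r/(a+r)}$ with nonnegative coefficients and no constant
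term. Put
$$
\phi=\frac{vf''}{f'},\qquad\phi_0=-\frac a{a+r},\qquad
U=-\log(1-f),\qquad\chi=vU'.
$$

\begin{lemma}\label{lem-series}
The functions $f$, $U$, $\chi$ and $\phi-\phi_0$ are positive series, and
$$
\phi-\phi_0\le\frac1{1-v},\qquad
r(\phi-\phi_0)\le c\chi\le\frac{3\Lambda}{1-v},\qquad r|\phi_0|\le\Lambda.
$$
\end{lemma}
\begin{proof}
Write $A=a/r$, $B=c/r$ and $h=g/g'$. Then
$$
h(x)=x\int_0^1u^A\Bigl(\frac{1-ux}{1-x}\Bigr)^Bdu=\frac x{A+1}+\cdots
$$
has nonnegative Taylor coefficients, because $\log\frac{1-ux}{1-x}$ does.
The function $f$ is real-analytic in $\eta=v^{1/(A+1)}$ on $[0,1)$, with a
positive linear term. It satisfies $vf'=h(f)$, that is,
$\eta\,df/d\eta=(A+1)h(f)$. Comparing coefficients shows inductively that
they are all nonnegative, and by Pringsheim's theorem the series converges
for $|\eta|<1$. Hence $f$, $U$, $\chi$ and $\phi-\phi_0=h'(f)-h'(0)$ are
positive series.

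With $x=f(v)$ we have $\chi=h/(1-x)$ and
$$
\phi=-h\,(\log g')'=B\chi-Ah/x.
$$
Since $h/x\ge1/(A+1)$, this gives $\phi-\phi_0\le B\chi$. If
$(\log g')'(x)=-\lambda<0$, then log-concavity of $g'$ gives
$1-v\le g'(x)/\lambda$. So $\phi\le v/(1-v)$ in all cases, and the first
inequality follows. Also $r|\phi_0|\le\min(a,r)\le\Lambda$.

It remains to bound $c\chi$. Since $vf'$ increases,
$1-f(v)\ge vf'(v)\log(1/v)$, whence $\chi\le1/(1-v)$. Since $v\phi'$
increases,
$$
\tfrac12\,v\phi'(v)\log(1/v)\le\phi(\sqrt v\,)-\phi_0\le\frac2{1-v},
$$
whence $v\phi'\le4/(1-v)^2$. On the other hand, differentiation gives
$$
v\phi'=\phi(1+\phi)+B\chi^2+Ah^2/x^2\ge B\chi^2-\tfrac14.
$$
So $B\chi^2\le5/(1-v)^2$, and $c\chi\le\min(c,\sqrt{5cr}\,)/(1-v)$.
\end{proof}

A \emph{shape} is a finite sequence $0<\sigma_0<\cdots<\sigma_k=1$. The
weight of a shape, dilated so as to end at $y$, is
$$
\Theta(y)=b(y\sigma_0)\prod_{t=1}^k\cG(y\sigma_{t-1},y\sigma_t).
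$$
The point of the next lemma is that its bounds depend neither on the shape
nor on its length. Let $\mathbb D$ be the complex disc
$|y-\frac12|\le\frac1{40}$.

\begin{lemma}\label{lem-shape}
\begin{enumerate}
\item For $0<y<1$ we have $|y\,(\log\Theta)'(y)|\le C\Lambda/(1-y)$.
\item The function $\log\bigl(\Theta(y)/\Theta(\frac12)\bigr)$ extends
analytically to $\mathbb D$, with modulus at most $C\Lambda$.
\item The function $\log\cG$ extends analytically to $\mathbb D^2$, with
$|\log\cG(v,v')|\le C\Lambda|v-v'|$.
\item For $v,v'\in(0,1)$ we have $\cG(v,v')\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v_t=y\sigma_t$, and let $\bar\phi_t$ be the mean of $\phi$ over
$[v_{t-1},v_t]$ with weight $f'$. Then
$$
y\,(\log\Theta)'=\frac{1-r}2\,\phi(v_0)+c\chi(v_0)
+(r-1)\sum_t\Bigl(\bar\phi_t-\frac{\phi(v_{t-1})+\phi(v_t)}2\Bigr).
$$
As $\phi$ increases, the sum has modulus at most $\phi(y)-\phi_0$. Now apply
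Lemma~\ref{lem-series}.

For (2) and (3) we use the following remark: if $\varepsilon\le\frac12$,
then any weighted mean of numbers $e^z$ with $|z|\le\varepsilon$ has a
principal logarithm of modulus at most $3\varepsilon$.

(2) We have $f'(v)=\text{const}\cdot v^{\phi_0}e^{\psi(v)}$, where $\psi$ is
the positive series with $v\psi'=\phi-\phi_0$. Write $y=e^\zeta/2$, so that
$|\zeta|\le\frac18$ on $\mathbb D$. For $0\le v\le\frac12$ put
$$
D(v)=\psi(ve^\zeta)-\psi(v),\qquad D^*(v)=\psi(ve^{|\zeta|})-\psi(v).
$$
Termwise comparison gives $|D(v')-D(v)|\le D^*(v')-D^*(v)$ for $v\le v'$.
Moreover,
$$
D^*(\tfrac12)\le|\zeta|\bigl(\phi(\tfrac34)-\phi_0\bigr)\le\min(\tfrac12,C\Lambda/r).
$$
For real $\zeta$,
$$
\frac{\cG(ve^\zeta,v'e^\zeta)}{\cG(v,v')}
=\Biggl(\frac{\int_v^{v'}f'(u)\,e^{D(u)-(D(v)+D(v'))/2}\,du}{\int_v^{v'}f'(u)\,du}\Biggr)^{r-1}.
$$
By the remark, the logarithm of the right-hand side is analytic in $\zeta$
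and has modulus at most $3r(D^*(v')-D^*(v))$. These bounds telescope over
the points $v_t=\sigma_t/2$, with total at most $C\Lambda$. The factor $b$
contributes
$$
\frac{1-r}2\bigl(\phi_0\zeta+D(v_0)\bigr)+c\bigl(U(v_0e^\zeta)-U(v_0)\bigr),
$$
whose modulus is at most $r|\phi_0|+rD^*(\frac12)+c\chi(\frac34)\le C\Lambda$.

(3) On $\mathbb D$ we have $|\phi(v)|\le|\phi_0|+\phi(|v|)-\phi_0$, so
$|f''/f'|\le\min(7,C\Lambda/r)$. The quotient in the definition of $\cG$ is
the mean of $f'(u)/\sqrt{f'(v)f'(v')}$ over the segment from $v$ to $v'$,
and the remark applies.

(4) The derivative of $1/f'$ is $(\log g')'\circ f$, which decreases. So
$1/f'$ is concave, and hence so is $(f')^{-1/2}$. Bounding the latter from
below by its chord gives $\int_v^{v'}f'\le(v'-v)\sqrt{f'(v)f'(v')}$ for
$v<v'$.
\end{proof}

\subsection{Inserting occurrences in the middle}

From now on let
$$
\alpha=\lfloor s/24\rfloor,\qquad M(j)=N(j)/(\alpha j)!,\qquad
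L_j=\lfloor32(j+1)/\alpha\rfloor.
$$

\begin{proposition}\label{prop-window}
If $s$ exceeds a suitable absolute constant and $L_j\ge1$, then the matrix
$\bigl(M(j+i+k)\bigr)_{0\le i,k\le L_j}$ is positive semidefinite.
\end{proposition}
\begin{proof}
Write $L=L_j$ and $n_*=100L$, and recall that $\Lambda$ is large when $s$
is. By the definitions of $L$ and $\Lambda$,
\begin{equation}\label{eq-sizes}
n_*/j\le C/s\le C/\Lambda,\qquad\Lambda^2L\le rsL\le Crj.
\end{equation}
We study \eqref{eq-liouville} for $j+l$ occurrences, where $0\le l\le n_*$.

\smallskip
\emph{Step 1: conditioning on the two halves.}
Let $j_1=\lfloor j/2\rfloor$ and $j_2=j-j_1$. Call
$y=v_{j_1},\ldots,v_{j_1+l}=y'$ the \emph{middle points}. The ratios $v_t/y$
for $t\le j_1$ form a shape, and so do the ratios $(1-v_t)/(1-y')$ for
$t\ge j_1+l$, read backwards. By the aggregation property of Dirichlet laws,
the two shapes are independent of the middle points, and their joint law
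does not depend on $l$. The gaps determined by the middle points are
Dirichlet with parameters $(rj_1+1,r,\ldots,r,rj_2+1)$.

Fix the two shapes. The quantity averaged in \eqref{eq-liouville} is
$\Theta_1(y)\,\Theta_2(1-y')\prod\cG$, where the product is over consecutive
middle points and both $\Theta_i$ satisfy Lemma~\ref{lem-shape}. Let
$\beta_i=\frac12(\log\Theta_i)'(\frac12)=O(\Lambda)$ and
$$
W=\log\frac{\Theta_1(y)}{\Theta_1(\frac12)\,(2y)^{\beta_1}}
+\log\frac{\Theta_2(1-y')}{\Theta_2(\frac12)\,(2-2y')^{\beta_2}}+\sum\log\cG.
$$
We absorb the powers of $y$ and $1-y'$ into the Dirichlet law. Put
$n_i=rj_i+1+\beta_i$ and $n=n_1+n_2$. By \eqref{eq-sizes}, the numbers $n_i$
and $n_i+rl$ are all $rj(\frac12+O(1/\Lambda))$. Let $\E_l$ refer to middle
gaps with parameters $(n_1,r,\ldots,r,n_2)$. Given the shapes, the
expectation in \eqref{eq-liouville} is then a positive constant, independent
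of $l$, times
\begin{equation}\label{eq-conditional}
\frac{\Gamma(rj+2+rl)}{\Gamma(n+rl)}\;\E_l\,e^W.
\end{equation}

\smallskip
\emph{Step 2: the middle points are close to $\frac12$.}
Let $\omega(u)=-\log(4u(1-u))$ and
$$
\Omega=\omega(y)+\omega(y'),\qquad
\delta=\max\bigl(|y-\tfrac12|,|y'-\tfrac12|\bigr),
$$
so that $\Omega\ge\delta^2$. Each of $y,y'$ has a beta law with both
parameters equal to $rj(\frac12+O(1/\Lambda))$. For $0\le\theta\le rj/4$,
the derivative of $\log\E_le^{\theta\omega(y)}$ in $\theta$ is the mean of
$\omega$ under the beta law with both parameters reduced by $\theta$, say to
$m_1$ and $m_2$. As $\Gamma'(x)/\Gamma(x)=\log x+O(1/x)$, this mean is
$$
\log\frac{(m_1+m_2)^2}{4m_1m_2}+O\Bigl(\frac1{rj}\Bigr)=O(\Lambda^{-2}).
$$
The same holds for $y'$, so by the Cauchy--Schwarz inequality
\begin{equation}\label{eq-mgf}
\E_l\,e^{\theta\Omega}\le e^{C\theta/\Lambda^2}\qquad(0\le\theta\le rj/8).
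\end{equation}
By \eqref{eq-sizes} we may take $\theta$ to be a small absolute constant
times $\Lambda^2L$. Then
$\delta^{2n_*}\le n_*!\,\theta^{-n_*}e^{\theta\Omega}$ gives
$\E_l\delta^{2n_*}\le(C/\Lambda)^{2n_*}$. With $\rho=\delta\sqrt\Lambda$,
H\"older's inequality yields
\begin{equation}\label{eq-moments}
\E_l\,\rho^k\le(C/\sqrt\Lambda\,)^k\qquad(1\le k\le2n_*).
\end{equation}

\smallskip
\emph{Step 3: Taylor expansion.}
Let $W(z)$ be the result of replacing each middle point $v$ by
$\frac12+z(v-\frac12)$ in $W$. By parts (2) and (3) of
Lemma~\ref{lem-shape}, $W(z)$ is analytic and bounded by $C\Lambda$ for
$|z|\delta\le\frac1{40}$. We have $W(0)=W'(0)=0$, by the choice of the
$\beta_i$ and because $\log\cG$ is symmetric and vanishes on the diagonal.
So by the Schwarz lemma
\begin{equation}\label{eq-schwarz}
|W(z)|\le C\Lambda|z|^2\delta^2\qquad(|z|\delta\le\tfrac1{40}).
\end{equation}
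It follows that $W\le C\Lambda\Omega$ when $\delta\le\frac1{40}$. When
$\delta>\frac1{40}$, parts (1) and (4) of Lemma~\ref{lem-shape} give
$W\le C\Lambda(1+\Omega)\le C\Lambda\Omega$ as well. Hence
$\E_le^{2W}\le C$, by \eqref{eq-mgf}.

Write $e^{W(z)}=\sum_kQ_kz^k$, so that $Q_0=1$ and $Q_k$ is a homogeneous
polynomial of degree $k$ in the differences $v-\frac12$. By
\eqref{eq-schwarz}, $|e^{W(z)}|\le C$ for $|z|\rho\le1$, so
$|Q_k|\le C\rho^k$. Treating the cases $\rho\le\frac12$ and $\rho>\frac12$
separately, we get
$$
\Bigl|e^W-\sum_{k<n_*}Q_k\Bigr|\le C(2\rho)^{n_*}(1+e^W).
$$
By \eqref{eq-moments} and the Cauchy--Schwarz inequality, therefore,
\begin{equation}\label{eq-taylor}
\Bigl|\E_le^W-\sum_{k<n_*}\E_lQ_k\Bigr|\le\Bigl(\frac C{\sqrt\Lambda}\Bigr)^{n_*},
\qquad|\E_lQ_k|\le\Bigl(\frac C{\sqrt\Lambda}\Bigr)^k\quad(1\le k<n_*).
\end{equation}

\smallskip
\emph{Step 4: each term is a rational function of $l$.}
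Realize the middle gaps as $X_1,\Delta_1,\ldots,\Delta_l,X_2$ divided by
their sum $\Sigma$, where these are independent gamma variables with
parameters $n_1,r,\ldots,r,n_2$. Then $\Sigma^kQ_k$ is a homogeneous
polynomial of degree $k$ in these variables. Since $\Sigma$ is independent
of the normalized gaps, its expectation is
$$
P_k(l)=(n+rl)_k\,\E_lQ_k.
$$
Setting one $\Delta_t$ to zero merges two middle points. As $\cG(v,v)=1$,
this gives the corresponding polynomial for $l-1$. Consequently the
monomials that involve exactly a given set of $i$ of the $\Delta_t$ have a
total expectation $c_i$ which depends neither on the set nor on $l$. Thus
$P_k(l)=\sum_{i\le k}c_i\binom li$ is a polynomial in $l$ of degree at most
$k$.

Let $1\le k<n_*$. Lagrange interpolation at $k+1$ integers in $[0,n_*]$,
with spacing $\lfloor n_*/k\rfloor\ge n_*/(2k)$, gives
$$
\max_{|z|\le n_*}|P_k(z)|\le\frac{(8k)^k}{k!}\max_{0\le l\le n_*}|P_k(l)|
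\le(8e)^k\max_{0\le l\le n_*}|P_k(l)|.
$$
Since $rn_*\le n/2$, the quotient $|(n+rz)_k|/(n)_k$ lies between $2^{-k}$
and $2^k$ on this disc. By \eqref{eq-taylor}, the function
$P_k(z)/(n+rz)_k$, which interpolates $\E_lQ_k$, is thus analytic and
bounded by $(C/\sqrt\Lambda\,)^k$ for $|z|\le n_*$. The sum of these
functions over $1\le k<n_*$ is $O(\Lambda^{-1/2})$.

\smallskip
\emph{Step 5: conclusion.}
We have $(\log\Gamma)'''(w)=O((\Re w)^{-2})$ for $\Re w\ge1$, and
$n=rj+2+O(\Lambda)$. So the logarithm of $\Gamma(rj+2+rz)/\Gamma(n+rz)$ has
second derivative $O(\Lambda/j^2)$ for $|z|\le n_*$. It therefore differs
from a real affine function of $z$ by $O(\Lambda n_*^2/j^2)=O(1/s)$.

Altogether, \eqref{eq-conditional} equals $\xi\kappa^lR(l)$, where
$\xi,\kappa>0$ and
$$
|R(l)-1-\cE(l)|\le2(C/\sqrt\Lambda\,)^{100L}
$$
for a function $\cE$ that is analytic and $O(\Lambda^{-1/2})$ on
$|z|\le100L$. All of $\xi,\kappa,R,\cE$ depend on the shapes, but the bounds
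do not. Let $\gamma=\alpha j+1$. Since $32(j+1)/\alpha<2L$, we have
$\gamma\le\alpha^2L$. For large $s$, Proposition~\ref{prop-perturb} now
shows that $\xi\kappa^l\,\Gamma(\alpha l+\gamma)R(l)$ has a positive
semidefinite Hankel matrix of order $L+1$, whatever the shapes.

By Lemma~\ref{lem-integral} and \eqref{eq-liouville}, we obtain $M(j+l)$ by
averaging this sequence over the shapes, and multiplying by a positive
geometric sequence and by $S(j+l)$. The last factor is Stieltjes by
Lemma~\ref{lem-quotient}, so each of these operations preserves positive
semidefiniteness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $s$ so large that $\alpha\ge32$ and Proposition~\ref{prop-window}
applies. By Theorem~\ref{thm-local}, and since $N(0)=1$, it only remains to
check that $M(j)M(j+2)\ge M(j+1)^2$ for all $j$.

If $L_j\ge1$, this follows from Proposition~\ref{prop-window}. If $L_j=0$,
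then $j+2\le s/6$. We have
$$
\frac{(\alpha j)!\,(\alpha j+2\alpha)!}{(\alpha j+\alpha)!^2}\le e^{4\alpha/(j+2)},
$$
because the left-hand side is at most $4^\alpha$ for $j=0$ and at most
$(1+1/j)^\alpha$ otherwise. As $a\ge s/2$ and
$\log(1+\frac1{j+2})\ge\frac2{3(j+2)}$, Proposition~\ref{prop-convex} gives
\[
\frac{M(j)M(j+2)}{M(j+1)^2}\ge\frac12\exp\Bigl(\frac{s/3-4\alpha}{j+2}\Bigr)
\ge\frac12\exp\Bigl(\frac s{6(j+2)}\Bigr)\ge\frac e2>1.\qedhere
\]
\end{proof}

\section{Patterns of length five}\label{sec-five}

This section is independent of Sections~\ref{sec-hankel} and~\ref{sec-one}.

\begin{theorem}\label{thm-five}
The sequence $(N_{13524}^2(j))_{j\ge0}=1,1,6,81,1806,\ldots$ is Stieltjes.
\end{theorem}

All other sequences from patterns of length at most five are covered by
\cite{BKS2}, so we obtain the following.

\begin{corollary}
If $\pi$ has length at most five, and its first $m$ letters are ordered as
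its last $m$ letters, then $(N_\pi^m(j+1))_{j\ge0}$ is Stieltjes.
\end{corollary}

We first translate the problem into one about paths. Consider paths with
steps $\pm1$ that start at height $0$ and never go below it. If the $t$th up
step starts at height $h$, give it weight $3t-h$. Let $T_{n,h}$ be the total
weight of the paths that have $n$ up steps and end at height $h$.

\begin{lemma}\label{lem-paths}
For $j\ge1$ we have $N_{13524}^2(j)=\sum_hT_{j-1,h}$.
\end{lemma}
\begin{proof}
Denote the entries in positions $3t+1$, $3t+2$ and $3t$ by $x_t$, $y_t$ and
$z_t$. The packing conditions are
$$
x_{t-1}<x_t<y_{t-1}<y_t<z_t\qquad(1\le t\le j).
$$
List the $x$'s and $y$'s in decreasing order. The list begins with $y_j$ and
ends with $x_0$. What lies between is an arbitrary Dyck path, with an up
step for each $y$ and a down step for each $x$.

Now insert $z_j,\ldots,z_1$, in this order. There is one place for $z_j$. If
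the $t$th up step, which is $y_{j-t}$, starts at height $h$, then the
entries already placed above $y_{j-t}$ are $t$ of the $y$'s, $t$ of the
$z$'s and $t-1-h$ of the $x$'s. So there are $3t-h$ places for $z_{j-t}$.
The last up step, $y_0$, has no $z$ attached, and the Dyck path is
determined by the part that precedes this step.
\end{proof}

For example, $T_{2,2}=15$ and $T_{2,1}=T_{2,0}=33$, with sum $81$.

\begin{lemma}\label{lem-sphere}
The sequence $(T_{n,0})_{n\ge0}$ is Stieltjes.
\end{lemma}
\begin{proof}
Integrating out $u_0,u_1,\ldots$ in turn shows that
\begin{equation}\label{eq-dyck}
T_{n,0}=(3n+2)!\sum\int_{0<u_0<\cdots<u_{2n}<1}u_0\prod_{\text{up steps }i}u_i\ du_0\cdots du_{2n},
\end{equation}
where the sum is over Dyck paths with steps numbered $1,\ldots,2n$. Indeed,
on reaching the $t$th up step, at height $h$, we have a multiple of
$u^k/k!$ with $k=3t-h-1$, and multiplication by $u$ turns this into
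$(3t-h)\,u^{k+1}/(k+1)!$. If $h_i$ is the height after step $i$, then
$$
\prod_{\text{up steps }i}u_i=\prod_{i=1}^{2n}\sqrt{u_i}\ \prod_{i=1}^{2n-1}(u_i/u_{i+1})^{h_i/2}.
$$

Identify $SU(2)$ with the sphere of unit quaternions, and let $\ch_h$ be its
irreducible character of dimension $h+1$. Then $\ch_1(g)=2\Re g$ and
$\ch_1\ch_h=\ch_{h+1}+\ch_{h-1}$, with $\ch_{-1}=0$. For $0<q<1$ the Poisson
kernel
$$
\sum_{h\ge0}(h+1)\,q^h\ch_h(g)=\frac{1-q^2}{|1-qg|^4}
$$
is a probability density, and convolution with it multiplies $\ch_h$ by
$q^h$. With $q=e^{-\theta/2}$ these laws form a continuous convolution
semigroup, so they are the increment laws of a right-continuous L\'evy
process $(\cL_\theta)_{\theta\ge0}$ on $SU(2)$, started at the identity
\cite{Hunt}. Let $g_1$ be uniform and independent of $\cL$, and put
$g_u=g_1\cL_{\log(1/u)}$ for $0<u\le1$. (Up to a change of time, $2\Re g_u$
is the classical version of the free Ornstein--Uhlenbeck process of
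\cite{BoKuSp}.)

Averaging over $g_{u_1},g_{u_2},\ldots$ in turn gives
$$
\E\prod_{i=1}^{2n}\ch_1(g_{u_i})=\sum_{\text{Dyck paths}}\ \prod_{i=1}^{2n-1}(u_i/u_{i+1})^{h_i/2}.
$$
Define the random quaternion $Y(u_0)=\int_{u_0}^1\sqrt u\,\cL_{\log(1/u)}\,du$.
As in Kac's moment formula, symmetrizing over $u_1,\ldots,u_{2n}$ turns
\eqref{eq-dyck} into
$$
T_{n,0}=\frac{(3n+2)!}{(2n)!}\int_0^1u_0\,\E\bigl[(2\Re(g_1Y(u_0)))^{2n}\bigr]du_0.
$$
Given $\cL$, the variable $2\Re(g_1Y)$ is distributed as $|Y|\ch_1(g_1)$,
and the even moments of $\ch_1(g_1)$ are the Catalan numbers. Hence
$$
T_{n,0}=\frac{(3n+2)!}{n!\,(n+1)!}\int_0^1u_0\,\E|Y(u_0)|^{2n}\,du_0.
$$
The integral is Stieltjes, and so is the prefactor, which equals
$2\cdot27^n(\frac43)_n(\frac53)_n/(2)_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-five}]
For $t\ge1$ let $G_0=1/t$ and $G_j=\sum_hT_{j-1,h}\,t^{h-3j}$ for $j\ge1$.
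By Lemma~\ref{lem-paths}, the value of $G_j$ at $t=1$ is $N_{13524}^2(j)$.
For $j\ge1$, classifying paths by their last step gives $T_{j,0}=T_{j,1}$
and
$$
T_{j,h+1}-T_{j,h+2}=(3j-h)\,T_{j-1,h}\qquad(h\ge0).
$$
Multiplying by $t^{h-3j-1}$ and summing over $h$, we obtain
\begin{equation}\label{eq-ode}
-\frac{dG_j}{dt}=(t-1)\,G_{j+1}+T_{j,0}\,t^{-3j-3},
\end{equation}
which also holds for $j=0$, by inspection.

Regard everything as a function of $\xi=(t-1)^2/2\ge0$. Write
$\cJ\varphi(\xi)=\int_\xi^\infty\varphi$ and
$F_j=T_{j,0}\,t^{-3j-2}/(3j+2)$. Since $G_j$ vanishes at infinity,
\eqref{eq-ode} says that $G_j=F_j+\cJ G_{j+1}$. Iterating,
$$
G_j=\sum_{k<n}\cJ^kF_{j+k}+\cJ^nG_{j+n}.
$$
All terms are nonnegative, so as $n\to\infty$ the last one decreases to a
limit $R_j\ge0$. By dominated convergence $R_j=\cJ R_{j+1}$. Thus $R_0$ is
completely monotone, with $(-1)^jR_0^{(j)}=R_j$ continuous at $0$. By
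Bernstein's theorem \cite{Widder}, $R_0$ is the Laplace transform of a
positive measure on $[0,\infty)$, and the $R_j(0)$ are its moments.

By Lemma~\ref{lem-sphere}, $(F_{j+k}(\xi))_{j\ge0}$ is Stieltjes for each
$k$ and $\xi$. Hence
$$
N_{13524}^2(j)=R_j(0)+\sum_{k\ge0}(\cJ^kF_{j+k})(0)
$$
is Stieltjes as well.
\end{proof}

\section{Open problems and remarks}\label{sec-open}

\noindent\textbf{1.}~ The overlap-one conjecture remains open when
$a,c\ge1$, $r\ge3$ and $a+c<s_0$. The constant $s_0$ is effective, but the
proof would give a very large value. Sharper estimates could not reach the
family $a=c=1$, whose counts grow like $j!^2$, because the argument of
Lemma~\ref{lem-lower} requires $\alpha>2$. That family is the natural next
case.

\medskip
\noindent\textbf{2.}~ Theorem~\ref{thm-main} does not exhibit a measure. Is
there a natural random variable with moments $N_\pi^1(j)$ for every $\pi$?
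Can the factor $\frac12$ in Proposition~\ref{prop-convex} be removed?

\medskip
\noindent\textbf{3.}~ For fixed $m\ge2$, is $(N_\pi^m(j+1))_{j\ge0}$
Stieltjes for almost all patterns that admit overlap $m$?
Theorem~\ref{thm-local} is available for this question, and also for the
second conjecture of \cite{BKS2}, on shifted grids, when the counts grow
like a high power of $j!$. What is missing is an analogue of
Proposition~\ref{prop-convex} and Lemma~\ref{lem-shape} for several
interacting chains.

\end{document}
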